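\documentclass[reqno,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{definition}[equation]{Definition}
\numberwithin{equation}{section}

\newcommand{\dbar}{\bar\partial}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\ch}{\mathcal H}
\newcommand{\cl}{\mathcal L}
\newcommand{\cw}{\mathcal W}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Direct Images and Hilbert Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the field of Bergman spaces of a smooth family of pseudoconvex domains of finite type is a holomorphic Hilbert bundle. This happens exactly when the total space is pseudoconvex and the boundaries of the fibers move holomorphically. For strongly pseudoconvex fibers of dimension $n$, the untwisted bundle is then the top piece of a polarized variation of Hodge structure of infinite rank. It follows that the curvature of the field is either unbounded or lies between $0$ and $n$ times the squared Kobayashi metric of the base. The constant $n$ is sharp.
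\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the Bergman spaces of the fibers of a holomorphic submersion, and the question whether they form a bundle. Let $\wt X$ be a Stein manifold of dimension $n+m$, let $\wt\pi:\wt X\to B$ be a holomorphic submersion onto an $m$-dimensional manifold, and let $(E,h)\to\wt X$ be a holomorphic line bundle with a smooth metric. Let $X\subset\wt X$ be a smooth family of relatively compact pseudoconvex domains $X_b\subset\wt\pi^{-1}(b)$, in the sense of Section \ref{notation}. Its direct image $\ch\to B$ is the field of Hilbert spaces
\[
\ch_b=\Big\{f\in\Gamma\big(X_b,\mathcal O(K_{X_b}\otimes E)\big):\ \norm f_b^2:=i^{n^2}\int_{X_b}\langle f\wedge\bar f,h\rangle<\infty\Big\}.
\]
We call $\ch$ a \emph{holomorphic Hilbert bundle} if it is locally isomorphic to a product $U\times H$, by maps that preserve norms up to a constant and match the holomorphic sections (Definition \ref{bundle}). Our main result is the following.

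\begin{theorem}\label{main}
Assume that each fiber $X_b$ is strongly pseudoconvex at almost every boundary point, as is the case for fibers of finite type. The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $\ch$ is a holomorphic Hilbert bundle.
\item $X$ is pseudoconvex, and every $b\in B$ has a neighborhood $U$ such that $\partial X\cap\wt\pi^{-1}(U)$ is a union of images of holomorphic sections $U\to\wt X$.
\item $X$ is pseudoconvex, and at each $p\in\partial X$ every $\sigma\in T^{1,0}_{B,\wt\pi(p)}$ has a lift $V$ in the kernel of the Levi form of $\partial X$ with $|V|\le C|\sigma|$. Here $C$ is locally uniform on $B$.
\end{enumerate}
\end{theorem}

In particular, the answer does not depend on $(E,h)$. For $n=1$ the theorem says that $\ch$ is a holomorphic Hilbert bundle if and only if $\partial X$ is Levi flat.

For a product $X=\Omega\times B$ the spaces $\ch_b$ coincide as sets and $\ch$ is a bundle. This is the setting of Berndtsson's positivity theorem \cite[Theorem 1.1]{B2009}. For other families there is no evident bundle structure. L.~Lempert and R.~Sz\H oke \cite{LS2014} asked to what extent such a family of spaces can be regarded as a Hilbert bundle, and introduced smooth Hilbert fields as a substitute. X.~Wang \cite{W2017} constructed the Chern connection of $\ch$ for strongly pseudoconvex fibers and computed its curvature. P.~Upadrashta \cite{U2023}, following D.~Varolin \cite{V2022}, defined the curvature for a class of weakly pseudoconvex families. These constructions are designed to work without local triviality. J.-P.~Demailly \cite{D2020} observed that local triviality fails for his Bergman bundles, whose connection matrix is unbounded in the flat model. We know of no earlier characterization of the families for which it holds. For strongly pseudoconvex fibers, the families in (c) are those that Wang calls \emph{interpolation families}.

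The Bergman spaces of a proper K\"ahler family form the top Hodge bundle of a variation of Hodge structure. The next theorem shows that this remains true for strongly pseudoconvex fibers as soon as $\ch$ is a bundle.

\begin{theorem}\label{vhs}
Assume that the fibers are strongly pseudoconvex, that $(E,h)$ is trivial, and that $\ch$ is a holomorphic Hilbert bundle. Then the middle $L^2$-cohomology spaces of the fibers form a polarized variation of Hodge structure $\cw=\bigoplus_{p+q=n}\cw^{p,q}$ over $B$. The bundle $\cw^{n,0}$ is $\ch$, with its holomorphic structure, its $L^2$-metric and its Chern connection.
\end{theorem}

The cohomology is taken with respect to the complete metrics described in Section \ref{hodge}. We use this structure to prove a gap theorem for the curvature $\Theta^{\ch}$. Let $\kappa_B$ be the Kobayashi--Royden metric of $B$, normalized to be $|dt|/(1-|t|^2)$ on the unit disc.

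\begin{theorem}\label{gap}
Assume that the fibers are strongly pseudoconvex and that $(E,h)$ is trivial. Then $\ch$ is a holomorphic Hilbert bundle if and only if the operator $\Theta^{\ch}_{\sigma\bar\sigma}$ is bounded for every $\sigma\in T^{1,0}_B$. In that case
\begin{equation}\label{gapineq}
0\le\Theta^{\ch}_{\sigma\bar\sigma}\le n\,\kappa_B(\sigma)^2 .
\end{equation}
The constant $n$ is optimal for every $n$.
\end{theorem}

The total space is not assumed to be pseudoconvex here. Over $B=\C^m$, for example, the field is either flat or has unbounded curvature. A connection on a smooth Hilbert bundle has bounded curvature operators. Hence Theorems \ref{vhs} and \ref{gap} also settle the smooth version of the question for these fibers: $\ch$ with its Chern connection is a smooth hermitian Hilbert bundle with connection exactly when (b) holds.

We describe the proofs briefly. A trivialization turns multiplication by a holomorphic function into a holomorphic family of operators. We differentiate this family and evaluate on states concentrating at a boundary point. The result is a bounded point derivation, and it is the lift required in (c). The link between holomorphic families of operators and the complex geometry of their spectra goes back to Z.~S\l odkowski \cite{S1981}.

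Conversely, under (c) the strongly pseudoconvex points of the fibers are foliated by holomorphic graphs. The difficulty is that leaves might run into the weakly pseudoconvex points, and that the holonomy might degenerate near them. We show that almost every leaf avoids these points. We then control the Jacobian of the holonomy by the Schwarz lemma in the Siegel disc, in the spirit of D.~Burns' estimate for Monge--Amp\`ere foliations \cite{Bu1982}. The bound does not involve the eigenvalues of the Levi form.

Theorem \ref{vhs} combines the vanishing theorem of Donnelly and Fefferman \cite{DoF1983} with the formalism of P.~Griffiths \cite{G1970}. For $n=1$ it is close to the universal period mapping of \cite{NS1995}. Inequality \eqref{gapineq} comes from an operator norm version of the Ahlfors--Schwarz lemma for period maps. Related sharp estimates in finite rank are due to Q.~Li \cite{L2022}.

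\subsection{Scope of results}
\begin{enumerate}
\item At a point of finite D'Angelo type the Levi determinant vanishes to finite order \cite{N2012}. So Theorem \ref{main} applies to fibers of finite type, and in particular to fibers with real analytic boundary.

\item The necessary condition (Theorem \ref{necessity}) holds for all smooth families of pseudoconvex domains. It shows that $\ch$ is never a holomorphic Hilbert bundle if $\partial X$ has a strongly pseudoconvex point. This includes Demailly's Bergman bundles.

\item It is not enough that the Levi form of $\partial X$ be semipositive and everywhere degenerate. The family $\{|z_1^2-t|^2+|z_2|^2<1\}$ over $|t|<1$ has this property and has real analytic fibers. At boundary points with $z_1=0$ the Levi kernel is vertical. Hence $\ch$ is not a bundle over any open set.

\item The hypothesis on the fibers in Theorem \ref{main} cannot be omitted. In Section \ref{example} we give, for every $n\ge4$, a family that satisfies (a) but not (c). When the weakly pseudoconvex points have positive measure, we obtain a necessary condition and a sufficient condition (Proposition \ref{criterion}), but no geometric characterization.
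\end{enumerate}

\subsection{Organization of the paper}
Section 2 fixes the setting and constructs peak functions. Section 3 defines holomorphic Hilbert bundles and gives an analytic criterion for local triviality. Theorem \ref{main} is proved in Sections 4 and 5, and Theorems \ref{vhs} and \ref{gap} in Section 6. Section 7 contains the example mentioned above.

\section{The geometric setup}

\subsection{Notation}\label{notation}
Throughout, $n,m\ge1$ and $X=\{\rho<0\}$ for a smooth function $\rho$ on $\wt X$. We assume that $\wt\pi:\{\rho\le0\}\to B$ is proper and onto, that $0$ is a regular value of $\rho$ on each fiber, and that each $X_b=X\cap\wt\pi^{-1}(b)$ is Levi pseudoconvex. For $U\subset B$ put $X_U=X\cap\wt\pi^{-1}(U)$. We fix hermitian metrics on $\wt X$ and $B$, and a smooth strictly plurisubharmonic function $\psi$ on $\wt X$. A \emph{ball} in $B$ is a Euclidean ball that is relatively compact in a coordinate chart. In local coordinates $(t,z)$ on $\wt X$, the functions $t$ always come from $B$.

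Let $\cl_p$ be the Levi form of $\partial X$ at $p$, that is, the restriction of $\partial\dbar\rho$ to $T^{1,0}_{\partial X,p}$. We say that $X$ is \emph{pseudoconvex} if $\cl_p\ge0$ for all $p$. In that case $X_U$ is Stein for every ball $U$, and
\[
N_p=\{V\in T^{1,0}_{\partial X,p}:\cl_p(V,\ol V)=0\}
\]
is the kernel of $\cl_p$. A \emph{null lift} of $\sigma$ is a vector $V\in N_p$ with $d\wt\pi(V)=\sigma$.

Let $S\subset\partial X$ be the open set of points at which the fiber is strongly pseudoconvex, and put $S_b=S\cap\partial X_b$. If $n=1$ then $S=\partial X$. For $p\in S$ the space $N_p$ contains no nonzero vertical vector, so null lifts at $p$ are unique.

If $F$ is a section of $K_{X/B}\otimes E$, then $F_t$ is its restriction to $X_t$, and $\norm{F_t}\in[0,\infty]$ is the $L^2$-norm on that fiber. For a ball $U$, let $A^2(X_U)$ be the space of holomorphic sections with $\int_U\norm{F_t}^2<\infty$.

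\subsection{Results from the $L^2$-theory}
We use three standard facts. They need no curvature hypothesis on $h$, because on a compact set $h$ is equivalent to the positively curved metric $he^{-A\psi}$.

\begin{enumerate}[label=(F\arabic*)]
\item \emph{Extension} \cite{OT1987,D2000}. If $X$ is pseudoconvex and $U'\Subset U$ are balls, there are uniformly bounded linear maps $T_s:\ch_s\to A^2(X_U)$, $s\in U'$, with $(T_sf)_s=f$.

\item \emph{Growth of the Bergman kernel.} In a local frame near a point of $\partial X$, the Bergman kernel of $\ch_t$ satisfies $K_t(x,x)\ge c\,\rho(x)^{-2}$, with $c>0$ locally uniform in $t$. In a coordinate ball this follows from \cite{OT1987} by extension from the complex normal line. H\"ormander's localization of the Bergman kernel transfers it to $X_t$. Only the fibers need to be pseudoconvex.

\item \emph{Regularity} \cite{K1973}. Let $X'\Subset\wt X$ be pseudoconvex with smooth boundary, and let $k\ge0$. For every $\dbar$-closed $(0,1)$-form $\alpha$ smooth on $\ol{X'}$ there is a solution of $\dbar u=\alpha$ with $\norm u_{W^k}\le C_k\norm\alpha_{W^k}$.
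\end{enumerate}

\subsection{Peak functions}
To apply (F3) we round off the corners of $X_U$, using the device of Diederich and Forn\ae ss \cite{DF1977}.

\begin{lemma}\label{round}
Let $X$ be pseudoconvex and let $U'\Subset U$ be concentric balls. There is a pseudoconvex open set $X'$ with smooth boundary such that $X_{U'}\subset X'\subset X_U$.
\end{lemma}

\begin{proof}
Since $\cl\ge0$, on $X_U$ we have
\[
\partial\dbar\rho(\xi,\bar\xi)\ge-C\big(|\rho||\xi|^2+|\partial\rho(\xi)||\xi|\big).
\]
Put $\varphi=-\log(-\rho)+A\psi$. For $A$ large, and then for a large integer $k$,
\[
\partial\dbar\varphi(\xi,\bar\xi)\ge\frac{|\partial\rho(\xi)|^2}{2\rho^2}+|\xi|^2\ge\frac1k|\partial\varphi(\xi)|^2 .
\]
Thus $-e^{-\varphi/k}$ is plurisubharmonic. Let $\chi(t)\ge0$ be a smooth convex function that vanishes exactly on $\ol{U'}$. For $M>0$ put
\[
X'=\{x\in X_U:M\chi-e^{-\varphi/k}<0\}=\{x\in X_U:\rho+M^k\chi^ke^{A\psi}<0\}.
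\]
The first description shows that $X'$ is pseudoconvex. For $M$ large, $X'$ lies over a compact subset of $U$. The second defining function has nonzero differential at its zeros with $\chi=0$. By Sard's theorem the same holds at its other zeros for almost every $M$.
\end{proof}

\begin{lemma}\label{peak}
Let $X$ be pseudoconvex, let $p\in S$, and let $x=(t,z)$ be coordinates centered at $p$. There are a hermitian form $q\ge0$ with kernel $N_p$, a holomorphic polynomial $P$ with $P(0)=0$, and a cutoff function $\chi$ equal to $1$ near $p$, such that
\begin{equation}\label{support}
\re P\ge\tfrac12q(x)-C|t|^3\quad\text{on }\ol X\cap\operatorname{supp}\chi .
\end{equation}
Moreover there are $r_0,c>0$ and holomorphic functions $e_\lambda$, $\lambda\ge1$, on $X_{\{|t|<r_0\}}$, continuous up to the boundary, with
\[
\sup|e_\lambda-\chi e^{-\lambda P}|\le Ce^{-c\lambda}.
\]
\end{lemma}

\begin{proof}
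Extend $\cl_p$ to a semipositive form $q$ on $T^{1,0}_{\wt X,p}$ with kernel $N_p$. The difference $q-\partial\dbar\rho(p)$ vanishes on $\ker\partial\rho$, so it equals $2\re(l\,\ol{\partial\rho})$ for a linear form $l$. The complex Hessian of $(1+2\re l)\rho$ at $p$ is then $q$, and Taylor's formula gives
\[
(1+2\re l)\rho=-\re P+q(x)+O(|x|^3).
\]
Since $N_p$ contains no nonzero vertical vector, $|x|^2\le C(q(x)+|t|^2)$. Hence $|x|^3\le C(q(x)^{3/2}+|t|^3)$, and \eqref{support} holds if $\chi$ has small support.

If $r_0$ is small, then $q$ has a positive lower bound on $\operatorname{supp}d\chi\cap\{|t|\le2r_0\}$. After decreasing $r_0$, we get $\re P\ge2c>0$ on the part of this set in $\ol X$. Apply Lemma \ref{round} to the balls of radii $r_0$ and $2r_0$. Every Sobolev norm of $e^{-\lambda P}\dbar\chi$ on $X'$ is $O(e^{-c\lambda})$. By (F3) and the Sobolev embedding, we can correct $\chi e^{-\lambda P}$ to a holomorphic function with the stated error.
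\end{proof}

\section{Holomorphic Hilbert bundles}

\begin{definition}\label{bundle}
Let $U\subset B$ be open.
\begin{enumerate}[label=(\roman*)]
\item A \emph{holomorphic section} of $\ch$ over $U$ is a holomorphic section $F$ of $K_{X/B}\otimes E$ on $X_U$ such that $t\mapsto\norm{F_t}$ is locally bounded.
\item A \emph{trivialization} over $U$ consists of a Hilbert space $H$ and linear bijections $\Phi_t:H\to\ch_t$, $t\in U$, with $\norm{\Phi_t}$ and $\Vert\Phi_t^{-1}\Vert$ uniformly bounded. We require that a map $v$ from an open subset of $U$ to $H$ be holomorphic if and only if $t\mapsto\Phi_tv(t)$ is a holomorphic section of $\ch$.
\item $\ch$ is a \emph{holomorphic Hilbert bundle} if it has a trivialization near every point.
\end{enumerate}
\end{definition}

We say that the family has the \emph{mean value property} if every point of $B$ lies in a ball $U$ for which there is a constant $C$ as follows. Let $D\subset U$ be a closed disc in a complex line, and let $F$ be holomorphic on the part of $X$ over a slightly larger disc. Then
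\begin{equation}\label{mean}
\norm{F_s}^2\le\frac C{|\partial D|}\int_{\partial D}\norm{F_t}^2\,|dt|\qquad\text{for all }s\in\tfrac12D .
\end{equation}
Here $\frac12D$ is the concentric disc of half the radius. No integrability of $F$ is assumed.

\begin{proposition}\label{criterion}
If $X$ is pseudoconvex and has the mean value property, then $\ch$ is a holomorphic Hilbert bundle.
\end{proposition}

\begin{proof}
Let $U$ be a small ball centered at $0$, and let $U'\Subset U$ be a concentric ball. Average \eqref{mean} over the discs centered at $s$. This shows that the restriction maps $R_s:A^2(X_U)\to\ch_s$ are well defined and uniformly bounded for $s\in U'$.

Suppose that $F$ is holomorphic over a neighborhood of the disc $D=\{s+\zeta e:|\zeta|\le\delta\}$, where $|e|=1$, and that $F_s=0$. Then $F/\zeta$ is holomorphic, and \eqref{mean} gives a Schwarz lemma:
\begin{equation}\label{schwarz}
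\norm{F_t}\le C\,\frac{|t-s|}\delta\,\sup_{\partial D}\norm F,\qquad t\in\tfrac12D .
\end{equation}

Put $\Phi_t=R_tT_0:\ch_0\to\ch_t$ and $\Phi_t'=R_0T_t$, with $T_t$ as in (F1). For $v\in\ch_0$ the section $T_t\Phi_tv-T_0v$ vanishes on $X_t$, and its norm in $A^2(X_U)$ is at most $C\norm v$. Restricting it to $X_0$ and using \eqref{schwarz}, we get $\norm{\Phi_t'\Phi_t-\mathrm{Id}}\le C|t|$. In the same way $\norm{\Phi_t\Phi_t'-\mathrm{Id}}\le C|t|$. So for small $t$ the maps $\Phi_t$ are invertible, with uniform bounds.

If $v(t)$ is holomorphic, then $\Phi_tv(t)=(T_0v(t))_t$ is a holomorphic section. Conversely, let $F$ be a holomorphic section and put $v(t)=\Phi_t^{-1}F_t$. The section $G=F-T_0v(s)$ vanishes on $X_s$, so \eqref{schwarz} gives $\norm{v(t)-v(s)}=O(|t-s|)$. Thus $v$ is continuous.

This argument also applies to sections given only over a disc in a line. On the line $s+\zeta e$, the section $G/\zeta$ has locally bounded norm by \eqref{mean}. It follows that $(v(s+\zeta e)-v(s))/\zeta$ has a limit as $\zeta\to0$. So $v$ is continuous and holomorphic on lines, and hence holomorphic.
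\end{proof}

\section{From trivializations to null lifts}

In this section we make no assumption on the size of $S$.

\begin{theorem}\label{necessity}
Suppose that $\ch$ is a holomorphic Hilbert bundle. Then $X$ is pseudoconvex. At every point of $\ol S$, each tangent vector $\sigma$ of the base has a null lift $V$ with $|V|\le C|\sigma|$, where $C$ is locally uniform on $B$.
\end{theorem}

\begin{proof}
Let $\Phi$ be a trivialization over a ball $U$.

\emph{Step 1: pseudoconvexity.} Choose a frame of $K_{X/B}\otimes E$ near a point of $\partial X$. For $x\in X$ near this point, let $\epsilon_x\in H^*$ be the functional $v\mapsto(\Phi_{\wt\pi(x)}v)(x)$. It depends holomorphically on $x$, so $\norm{\epsilon_x}^2$ is plurisubharmonic. This function is comparable to the Bergman kernel of the fiber. By (F2) it tends to $+\infty$ at $\partial X$. Hence $X$ is pseudoconvex.

\emph{Step 2: a point derivation.} Fix $b\in U'\Subset U$, $p\in S_b$ and $\sigma\in T^{1,0}_{B,b}$. Since $\wt X$ is Stein, there are functions $z^1,\dots,z^n\in\mathcal O(\wt X)$ such that $(t,z)$ are coordinates near $p$. Finitely many such systems suffice for all $p$ over $U'$. We subtract constants to center the coordinates at $p$.

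Take $e_\lambda$ from Lemma \ref{peak}, and a holomorphic section $u_0$ of $K_{\wt X/B}\otimes E$ on $\wt X$ with $u_0(p)\ne0$. On $X_b$ the function $e_\lambda$ is exponentially small outside any neighborhood of $p$. For large $\lambda$ it is bounded below at distance less than $1/\lambda$ from $p$. Hence the unit vectors $u_j=e_ju_0/\norm{e_ju_0}_b\in\ch_b$ concentrate at $p$:
\begin{equation}\label{conc}
\norm{(g-g(p))u_j}_{L^2(X_b)}\to0\qquad\text{for all }g\in C(\ol{X_b}).
\end{equation}

Let $g$ be bounded and holomorphic on $X_{\{|t|<r\}}$ for some small $r$, and continuous up to the boundary. Define operators on $\ch_b$ by
\[
M_g(t)=\Phi_b\Phi_t^{-1}\,g\,\Phi_t\Phi_b^{-1},\qquad|t|<r .
\]
Multiplication by $g$ preserves holomorphic sections, so $M_g$ is holomorphic in $t$. Also $\norm{M_g(t)}\le C\sup|g|$, $M_{fg}=M_fM_g$, and $M_g(b)$ is multiplication by $g$. Fix a free ultrafilter and put
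\[
\ell(g)=\lim_j\big((\sigma M_g)u_j,u_j\big)_b ,
\]
where $\sigma M_g$ is the derivative at $b$ in the direction $\sigma$. Cauchy's estimate gives
\begin{equation}\label{cauchy}
|\ell(g)|\le\frac{C|\sigma|}r\sup_{X_{\{|t|<r\}}}|g| .
\end{equation}
We have $\sigma M_{fg}=(\sigma M_f)g+f(\sigma M_g)$. Applying \eqref{conc} to $g$ and to $\bar f$, we obtain
\begin{equation}\label{leibniz}
\ell(fg)=g(p)\ell(f)+f(p)\ell(g).
\end{equation}
Since $M_{t^k}(t)=t^k\,\mathrm{Id}$, we have $\ell(t^k)=\sigma^k$. Therefore
\[
V=\sum_k\ell(t^k)\frac\partial{\partial t^k}+\sum_i\ell(z^i)\frac\partial{\partial z^i}
\]
is a lift of $\sigma$ at $p$. By \eqref{cauchy} with a fixed $r$, we have $|V|\le C|\sigma|$, with $C$ independent of $b\in U'$ and $p\in S_b$.

\emph{Step 3: the lift is null.} Let $y$ be a linear function of $(t,z)$ that vanishes on $N_p$. Then $|y|^2\le Cq$ near $p$. Take $r=\lambda^{-1/3}$. By Lemma \ref{peak}, on $X_{\{|t|<r\}}$ we have
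\[
|ye_\lambda|\le C\chi\,q^{1/2}e^{-\lambda q/2}+Ce^{-c\lambda}\le C\lambda^{-1/2}.
\]
The constants may now depend on $p$. From \eqref{leibniz} and \eqref{cauchy},
\[
|e_\lambda(p)\,\ell(y)|=|\ell(ye_\lambda)|\le C\lambda^{1/3-1/2}\to0 .
\]
As $e_\lambda(p)\to1$, we conclude that $dy(V)=\ell(y)=0$. This holds for all such $y$, so $V\in N_p$.

A limit of null lifts is a null lift. The uniform bound therefore extends the result from $S$ to $\ol S$.
\end{proof}

\section{From null lifts to trivializations}

In this section we assume condition (c) of Theorem \ref{main}. On $S$ the kernel $N$ is then a smooth bundle that projects isomorphically onto $T^{1,0}_B$. A Levi kernel of constant rank is tangent to a foliation by complex manifolds \cite{F1974}. So $S$ is foliated by local holomorphic graphs over $B$. By (c), their slopes stay bounded up to the edge of $S$.

\subsection{Holonomy of the Levi foliation}
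Near a given point of $\partial X$, choose a coordinate box $\Omega$ in which
\[
X=\{\im z^n>\phi(t,z',\re z^n)\},\qquad z'=(z^1,\dots,z^{n-1}).
\]
We use $(z',\re z^n)$ as coordinates on each $\partial X_t\cap\Omega$. Take a smaller box $\Omega'\Subset\Omega$. Since the slopes are bounded, we can fix $r>0$ with the following property. A path in a leaf that starts in $\Omega'$, and whose projection has length at most $r$, stays in a fixed compact subset of $\Omega$.

Fix a base point $s$ and a unit vector $e\in\C^m$. For $p\in S_s\cap\Omega'$, let $r(p)\in(0,r]$ be the largest radius such that all segments $[s,s+\zeta e]$ with $|\zeta|<r(p)$ lift to the leaf, starting at $p$. Denote the endpoint of the lift by $\gamma_\zeta(p)\in S_{s+\zeta e}$. The radius $r(p)$ is lower semicontinuous in $(p,e)$. The map $\gamma_\zeta(p)$ is smooth, holomorphic in $\zeta$, and injective in $p$. Let $J(\zeta,p)$ be the Jacobian of $\gamma_\zeta$ at $p$. All constants below are independent of $s$, $e$ and $p$.

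Let $\vartheta$ be the restriction of $d^c\rho=i(\dbar-\partial)\rho$ to $\partial X$. The map $\gamma_\zeta$ is the time one flow of $Y=\zeta V+\ol{\zeta V}$, where $V$ is the null lift of $e$. We have $\vartheta(Y)=0$, and $Y\lrcorner\,d\vartheta$ vanishes on $\ker\vartheta$ because $V\in N$. So the Lie derivative is $L_Y\vartheta=f\vartheta$ with $|f|\le C|Y|$. Restricting to the fibers, we get
\begin{equation}\label{contact}
\gamma_\zeta^*\vartheta=\lambda\,\vartheta,\qquad C^{-1}\le\lambda\le C .
\end{equation}

\begin{lemma}\label{complete}
We have $r(p)=r$ for almost every $p\in S_s\cap\Omega'$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the density of $\vartheta\wedge(d\vartheta)^{n-1}$ on the boundaries of the fibers, with the orientation that makes it nonnegative. It is a smooth function on $\partial X\cap\Omega$, and it is positive exactly on $S$. By \eqref{contact},
\[
J(\zeta,p)\,\Lambda(\gamma_\zeta(p))=\lambda^n\Lambda(p).
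\]
Suppose that $r(p)<r$. The map $\zeta\mapsto\gamma_\zeta(p)$ is Lipschitz, so it extends to the closed disc of radius $r(p)$. By maximality there is a point $\zeta_*$ on the boundary circle with $\gamma_{\zeta_*}(p)\notin S$. A smooth nonnegative function vanishes to second order at its zeros, so $\Lambda(\gamma_\zeta(p))\le C|\zeta-\zeta_*|^2$. Hence
\[
\int_{|\zeta|<r(p)}J(\zeta,p)\,dA(\zeta)\ge c\,\Lambda(p)\int_{|\zeta|<r(p)}\frac{dA(\zeta)}{|\zeta-\zeta_*|^2}=\infty .
\]
On the other hand $\gamma_\zeta$ is injective, so $\int_{\{r(p)>|\zeta|\}}J(\zeta,p)\,dp\le C$ for every $\zeta$. By Tonelli's theorem, the left side above is finite for almost every $p$.
\end{proof}

\begin{lemma}\label{jacobian}
If $r(p)=r$, there is a holomorphic function $a_p$ on $\{|\zeta|<r\}$ with $a_p(0)=1$ and
\[
C^{-1}|a_p(\zeta)|^2\le J(\zeta,p)\le C|a_p(\zeta)|^2\qquad\text{for }|\zeta|\le r/2 .
\]
\end{lemma}

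\begin{proof}
Identify the complex tangent spaces of the $\partial X_t$ with $\C^{n-1}$ by means of $dz'$. By \eqref{contact}, $d\gamma_\zeta$ preserves these spaces. It therefore induces a real linear map
\[
G(\zeta)\xi=A(\zeta)\xi+A'(\zeta)\bar\xi,\qquad\xi\in\C^{n-1},
\]
and $J$ is comparable to $\det_{\mathbb R}G$. For $n=1$ we take $a_p=1$. In general $G(\zeta)\xi$ is the derivative of a family of holomorphic maps with respect to a parameter. So the matrices $A$ and $A'$ are holomorphic in $\zeta$, with $A(0)=I$ and $A'(0)=0$.

Let $h_\zeta>0$ be the Levi form of the fiber at $\gamma_\zeta(p)$. Differentiating \eqref{contact} gives $\im h_\zeta(G\xi,G\eta)=\lambda\im h_0(\xi,\eta)$. Separate the terms that are even and odd under $(\xi,\eta)\mapsto(i\xi,i\eta)$. We obtain
\[
h_\zeta(A\xi,A\xi)-h_\zeta(A'\bar\xi,A'\bar\xi)=\lambda h_0(\xi,\xi),\qquad h_\zeta(A\xi,A'\bar\eta)=h_\zeta(A\eta,A'\bar\xi).
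\]
The first identity shows that $A$ is invertible. The second says that the antilinear map $\nu\xi=A^{-1}A'\bar\xi$ is symmetric for the hermitian form $h_\zeta(A\,\cdot,A\,\cdot)$. By Takagi's factorization, this form has an orthonormal basis $(v_i)$ with $\nu v_i=s_iv_i$ and $s_i\ge0$. By the first identity, this basis is also orthogonal for $h_0$, and $s_i<1$. Thus
\[
\norm{\nu(\zeta)}_{h_0}=\max s_i<1 .
\]
This norm does not depend on $\zeta$, and the matrix of $\nu$ is holomorphic and vanishes at $0$. The Schwarz lemma gives $s_i\le|\zeta|/r$. Since
\[
\det\nolimits_{\mathbb R}G=|\det A|^2\prod_i(1-s_i^2),
\]
the lemma holds with $a_p=\det A$.
\end{proof}

\subsection*{Proof of Theorem \ref{main}}
By hypothesis $S$ is dense in $\partial X$, so Theorem \ref{necessity} shows that (a) implies (c). A holomorphic section with values in $\partial X$ has Levi null tangent vectors. After embedding $\wt X$ in some $\C^N$, Cauchy's estimates bound its derivative. So (b) implies (c).

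Assume (c). We first prove (b). By Lemma \ref{complete} and Fubini's theorem, for almost every $p\in S_s\cap\Omega'$ we have $r(p)=r$ for almost every direction $e$. Expand the germ of the leaf through such a point in homogeneous polynomials, $z=\sum_kP_k(t-s)$. Cauchy's estimates give $|P_k(e)|\le Cr^{-k}$ for almost every unit vector $e$, and hence for all of them. So the germ extends to the ball $|t-s|<r$. By continuity its graph lies in a fixed compact subset of $\partial X\cap\Omega$.

These points $p$ are dense in $\partial X_s\cap\Omega'$. Montel's theorem then gives such a graph through every point of $\partial X_s\cap\Omega'$. Finitely many boxes $\Omega'$ cover the boundaries of the fibers near a given one, and (b) follows.

For (a), it suffices by Proposition \ref{criterion} to verify \eqref{mean}. Let $D$ be a disc of radius at most $r/3$, and let $s\in\frac12D$. Parametrize the line of $D$ by $t=s+\zeta e$, so that $|\zeta|\le r/2$ on $D$. Let $f$ be the coefficient of $F$ in a frame on $\Omega$, and let $\mathbf n$ be the constant vector in the direction of $\im z^n$.

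There is $\delta_0>0$ such that $\gamma_\zeta(p)+\delta\mathbf n\in X\cap\Omega$ for $0<\delta<\delta_0$. If $r(p)=r$, the function $f(\gamma_\zeta(p)+\delta\mathbf n)\,a_p(\zeta)$ is holomorphic near $D$. The Poisson formula and Lemma \ref{jacobian} give
\[
|f(p+\delta\mathbf n)|^2\le\frac C{|\partial D|}\int_{\partial D}|f(\gamma_\zeta(p)+\delta\mathbf n)|^2J(\zeta,p)\,|d\zeta| .
\]
Since $S_s$ has full measure in $\partial X_s$, Lemma \ref{complete} shows that this holds for almost every $p\in\partial X_s\cap\Omega'$.

For fixed $\zeta$, the map $(p,\delta)\mapsto\gamma_\zeta(p)+\delta\mathbf n$ is injective and has Jacobian $J(\zeta,p)$. Integrating in $(p,\delta)$, we bound the integral of $|F_s|^2$ over the collar $\{p+\delta\mathbf n\}$ by the right side of \eqref{mean}. Finitely many such collars cover the fibers near a given one, apart from a compact subset of $X$. On that subset we use the ordinary mean value inequality in $t$, in finitely many coordinate boxes. This proves \eqref{mean}. \qed

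\section{Hodge theory and the curvature bound}\label{hodge}

In this section the fibers are strongly pseudoconvex and $(E,h)$ is trivial. Over a relatively compact part of $B$ we choose $\rho$ to be strictly plurisubharmonic on the closure of each fiber. Then $\omega_t=-i\partial\dbar\log(-\rho)|_{X_t}$ is a complete K\"ahler form. Its Riemannian metric $g_t$ satisfies
\begin{equation}\label{metric}
g_t\asymp\frac{|dx|^2}{|\rho|}+\frac{(d\rho)^2+(d^c\rho)^2}{\rho^2},
\end{equation}
where $|dx|^2$ is the fixed smooth metric. In particular the space of $L^2$ forms does not depend on the choice of $\rho$. Let $\cw_t$ be the space of closed $L^2$ forms of degree $n$, modulo the closure of $d(C_c^\infty)$. Let $\cw_t^{p,q}$ consist of the classes of closed $L^2$ forms of type $(p,q)$.

We recall the facts we need; see \cite{DoF1983,Gr1991}. Every class has a unique $L^2$ harmonic representative. The components of an $L^2$ harmonic form are harmonic, and are killed by $\partial$, $\dbar$ and their adjoints. If $\eta$ and $d\eta$ are in $L^2$, then $d\eta$ has class zero. Likewise, if $\eta$ and $\partial\eta$ are in $L^2$, then $\partial\eta$ is orthogonal to the harmonic forms. Finally, $\omega_t$ has a bounded primitive, so there are no $L^2$ harmonic forms in degrees other than $n$.

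It follows that $\cw_t=\bigoplus\cw_t^{p,q}$, that $\cw_t^{n,0}=\ch_t$, and that every harmonic $n$-form is primitive. The decomposition is orthogonal for the hermitian form
\[
Q(\alpha,\beta)=i^{n^2}\int_{X_t}\alpha\wedge\bar\beta .
\]
By the pointwise Hodge--Riemann relations, $(-1)^qQ$ is the $L^2$ inner product of harmonic representatives on $\cw_t^{p,q}$, with the usual normalization. We call it the Hodge metric.

Theorem \ref{vhs} asserts that the $\cw_t$ form a flat Hilbert bundle with the following properties. The form $Q$ is flat, the decomposition is smooth in the operator norm, and the flat connection satisfies
\begin{equation}\label{trans}
\nabla^{1,0}\cw^{p,q}\subset\cw^{p,q}\oplus\cw^{p-1,q+1},\qquad\nabla^{0,1}\cw^{p,q}\subset\cw^{p,q}\oplus\cw^{p+1,q-1}.
\end{equation}

\subsection*{Proof of Theorem \ref{vhs}}
By Theorem \ref{main}, the whole of $\partial X$ is foliated by holomorphic graphs. Let $U$ be a ball centered at $b$. Extend the null lifts of the coordinate fields to smooth lifts on $\ol X$, and flow along rays. This gives diffeomorphisms $\Psi_t:\ol{X_b}\to\ol{X_t}$, smooth in $t\in U$. For $x\in\partial X_b$, the map $t\mapsto\Psi_t(x)$ is holomorphic.

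\emph{Step 1: the flat bundle.} By \eqref{contact}, $\Psi_t$ preserves the complex tangent spaces of the boundaries. Hence on $\ol{X_b}$
\[
\Psi_t^*\rho=a\rho,\qquad\Psi_t^*d^c\rho=a_1\,d^c\rho+a_2\,d\rho+\rho\,\beta ,
\]
where the functions $a>0$, $a_1$, $a_2$ and the $1$-form $\beta$ are smooth on $U\times\ol{X_b}$.

By \eqref{metric}, the forms $\Psi_t^*(d\rho/\rho)$ and $\Psi_t^*(d^c\rho/\rho)$ are bounded with respect to $g_b$, together with all their $t$-derivatives. The same holds for any smooth $2$-tensor divided by $\rho$. So $\Psi_t^*g_t$ and $\Psi_t^*\omega_t$ are smooth functions of $t$ with values in the $g_b$-bounded tensors. Applying this also to $\Psi_t^{-1}$, we see that $\Psi_t^*g_t\asymp g_b$.

Thus $\Psi_t^*$ identifies $\cw_t$ with $\cw_b$, and it preserves $Q$. The $L^2$ inner product and the projections onto types are smooth in $t$ in the operator norm. So is the harmonic representative, since it is obtained by projecting orthogonally to a fixed closed subspace. Therefore the Hodge decomposition is smooth.

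Two choices of $\Psi$ differ by an isotopy that fixes the boundary. Its generating vector field is $O(\rho)$, so it is bounded for $g_b$. By the homotopy formula the isotopy acts trivially on $\cw_b$. Hence the flat structure is globally defined.

\emph{Step 2: transversality.} Write $\Psi_*(\partial/\partial t^k)=v+w$, with $v$ of type $(1,0)$ and $w$ of type $(0,1)$. The field $w$ is vertical and vanishes on $\partial X$. By \eqref{metric} it is bounded for $g_t$.

Take a smooth section of $\cw^{p,q}$, with harmonic representatives $\alpha_t$. By elliptic regularity these are the restrictions of a smooth $(p,q)$-form $\alpha$ on $X_U$. The covariant derivative along $\partial/\partial t^k$ is the class of the $L^2$ form
\[
(L_{v+w}\alpha)|_{X_t}=(L_v\alpha)|_{X_t}+d(w\lrcorner\,\alpha_t).
\]
The first term has types $(p,q)$ and $(p-1,q+1)$. The only other component of the sum is $\partial(w\lrcorner\,\alpha_t)$, of type $(p+1,q-1)$. It is in $L^2$, and so is $w\lrcorner\,\alpha_t$. Hence it is orthogonal to the harmonic forms. This proves the first inclusion in \eqref{trans}, and the second is its conjugate.

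In particular, each $\mathcal F^p=\bigoplus_{p'\ge p}\cw^{p',n-p'}$ is stable under $\nabla^{0,1}$. It is therefore locally the graph of a holomorphic operator function, and is a holomorphic Hilbert subbundle of $\cw$.

\emph{Step 3: the top piece.} Let $p=n$, and write $\alpha_t=f\,dz^1\wedge\dots\wedge dz^n$ locally. The covariant derivative along $\partial/\partial\bar t^k$ is the class of the $L^2$ form
\[
\beta=\gamma+d\eta,\qquad\gamma=\frac{\partial f}{\partial\bar t^k}\,dz^1\wedge\dots\wedge dz^n,\quad\eta=\bar w\lrcorner\,\alpha_t\in L^2 .
\]
The form $\gamma$ is holomorphic on $X_t$, and hence closed. For a compactly supported cutoff $0\le\chi\le1$, Stokes' theorem gives
\[
\norm{\chi\gamma}^2=i^{n^2}\int_{X_t}\chi^2(\beta-d\eta)\wedge\bar\gamma\le C\big(\norm\beta+\norm{d\chi\wedge\eta}\big)\norm{\chi\gamma}.
\]
By completeness $\gamma\in L^2$, and so $[\beta]=[\gamma]$. Thus a smooth section of $\mathcal F^n$ is holomorphic exactly when it is holomorphic on $X_U$.

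If $\Phi'$ is a local holomorphic trivialization of $\mathcal F^n$ and $\Phi$ is one of $\ch$, it follows that $\Phi^{-1}\Phi'$ is a holomorphic family of invertible operators. Its inverse is holomorphic too, so the two bundle structures agree.

Finally, the Chern connection of \cite{W2017} acts on sections that are smooth up to $\partial X$. Near the boundary such a section has the form $\partial\rho\wedge u'$ with $u'$ smooth. By Step 1, its pullback under $\Psi_t$ and all the $t$-derivatives of the pullback have $g_b$-length $O(|\rho|^{(n+1)/2})$. The volume form is $O(|\rho|^{-n-1})$, so these are smooth sections of $\mathcal F^n$. On them the two Chern connections have the same $(0,1)$-part and are compatible with the same metric. Since their values are dense in each fiber, the connections agree. \qed

\subsection{A Schwarz lemma in the operator norm}
Let $\cw$ be a polarized variation of Hodge structure of weight $n$ over the unit disc, in the sense above. Write $\cw^p=\cw^{p,n-p}\cong\mathcal F^p/\mathcal F^{p+1}$. Let $\theta_p:\cw^p\to\cw^{p-1}$ be the corresponding component of $\nabla_{\partial/\partial t}$, with $\theta_0=\theta_{n+1}=0$. Splitting the equation $\nabla^2=0$ into types shows that $\theta_p$ is holomorphic, and gives Griffiths' formula \cite{G1970} for the curvature of the Hodge metric:
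\begin{equation}\label{griffiths}
(\Theta v,v)=\norm{\theta_pv}^2-\norm{\theta_{p+1}^*v}^2,\qquad v\in\cw^p .
\end{equation}
All operators here are bounded and smooth in norm, so the computation is the same as in finite rank.

\begin{proposition}\label{toda}
We have $\norm{\theta_p(t)}^2\le p(n+1-p)(1-|t|^2)^{-2}$.
\end{proposition}

\begin{proof}
Put $a_p=\norm{\theta_p}^2$ and $c_p=p(n+1-p)$. For $r<1$ let $\mu=r^2(r^2-|t|^2)^{-2}$, and write $\Delta=\partial^2/\partial t\partial\bar t$. Then
\[
\Delta\log\mu=2\mu,\qquad2c_p-c_{p-1}-c_{p+1}=2 .
\]
Let $M$ be the supremum of $a_p/(c_p\mu)$ over $1\le p\le n$ and $|t|<r$. We may assume $M>0$. These functions are continuous and tend to $0$ as $|t|\to r$, so $M$ is attained at some $(p,t_0)$.

Choose unit vectors $v_j\in\cw^p_{t_0}$ with $\norm{\theta_pv_j}^2\to a_p(t_0)$, and put $w_j=\theta_pv_j/\norm{\theta_pv_j}$. Extend $v_j$, and the functional $w_j^*=(\cdot,w_j)$, to holomorphic sections of $\cw^p$ and $(\cw^{p-1})^*$ whose covariant derivatives vanish at $t_0$. We can take them affine in $t$ in fixed trivializations. The functions
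\[
\varphi_j=\log\frac{|w_j^*(\theta_pv_j)|^2}{\norm{v_j}^2\Vert w_j^*\Vert^2}\le\log(Mc_p\mu)
\]
are then bounded in $C^3$ on a fixed neighborhood of $t_0$. A subsequence converges in $C^2$ to a function $\varphi$ that touches $\log(Mc_p\mu)$ from below at $t_0$. Hence $\Delta\varphi(t_0)\le2\mu(t_0)$.

On the other hand, $w_j^*(\theta_pv_j)$ is holomorphic, and $\Vert\theta_p^*w_j\Vert\ge\norm{\theta_pv_j}$ at $t_0$. By \eqref{griffiths},
\[
\Delta\varphi_j(t_0)=(\Theta v_j,v_j)-(\Theta w_j,w_j)\ge2\norm{\theta_pv_j}^2-a_{p+1}-a_{p-1}.
\]
In the limit, $\Delta\varphi(t_0)\ge M\mu(t_0)(2c_p-c_{p+1}-c_{p-1})=2M\mu(t_0)$. So $M\le1$. Now let $r\to1$.
\end{proof}

\subsection*{Proof of Theorem \ref{gap}}
Suppose that $\ch$ is a holomorphic Hilbert bundle, and pull the family back by a holomorphic map from the unit disc to $B$. The new ambient manifold is closed in the product of the disc and $\wt X$, so it is Stein. The new family satisfies (b), and its direct image is the pullback of $\ch$. By Theorem \ref{vhs} and \eqref{griffiths}, its curvature is $\theta_n^*\theta_n$. By Proposition \ref{toda} this operator lies between $0$ and $n$ at the origin. Varying the disc gives \eqref{gapineq}.

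For the converse we use the main curvature formula of \cite{W2017}, in the case of a flat line bundle. It provides a $(1,0)$ lift $V$ of $\sigma$ that is linear in $\sigma$ and smooth up to the boundary. Along $\partial X$, this lift is tangent to $\partial X$ and Levi orthogonal to $T^{1,0}_{\partial X_b}$. The formula reads
\begin{equation}\label{wang}
(\Theta^{\ch}_{\sigma\bar\sigma}u,u)=\int_{\partial X_b}\cl(V,\ol V)|u|^2\,dS+R(u),\qquad0\le R(u)\le\norm{\dbar V\lrcorner\,u}^2_{g_b}.
\end{equation}
Here $dS$ is a smooth positive density, and $u$ is the value at $b$ of a section that is smooth up to the boundary. Any form holomorphic near $\ol{X_b}$ in the fiber is such a value, since it extends to a neighborhood of this Stein compact set in $\wt X$.

Let $\xi$ be a vertical $(1,0)$-vector. Differentiate the relation $V\rho=O(\rho)$ along $\bar\xi$ and use the Levi orthogonality. This gives
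\[
|\partial\rho(\dbar V(\bar\xi))|\le C\big(|\rho||\xi|+|\partial\rho(\xi)|\big).
\]
By \eqref{metric}, $\dbar V$ is bounded for $g_b$. Hence $R(u)\le C\norm u_b^2$.

Let $p\in\partial X_b$. Take a peak function $f$ at $p$ and a form $u_0$ with $u_0(p)\neq0$, both holomorphic near $\ol{X_b}$. Let $u_j$ be $f^ju_0$, normalized in $L^2(\partial X_b)$. The measures $|u_j|^2dS$ tend to the point mass at $p$, so $u_j\to0$ weakly in the Hardy space. That space embeds compactly in $\ch_b$, so $\norm{u_j}_b\to0$. If $\Theta^{\ch}_{\sigma\bar\sigma}$ is bounded, \eqref{wang} now forces $\cl_p(V,\ol V)=0$.

If this holds for all $\sigma$ and $p$, then $\cl$ is the orthogonal sum of the Levi form of the fiber and the zero form on the lifts $V$. This is condition (c), so $\ch$ is a holomorphic Hilbert bundle.

To see that $n$ is optimal, let $B$ be the upper half plane and put
\[
X=\{(t,z)\in B\times(\C/\Z)^n:|\im z|<\im t\}.
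\]
This is the quotient of a convex tube, and its fibers are strongly pseudoconvex. The boundary is the union of the graphs $z=x+ty$ with $x,y$ real and $|y|=1$, so (b) holds. The section $F=dz^1\wedge\dots\wedge dz^n$ has $\norm{F_t}^2=c(\im t)^n$. Therefore
\[
\frac{(\Theta^{\ch}F,F)}{\norm F^2}\ge-\frac{\partial^2}{\partial t\partial\bar t}\log\norm{F_t}^2=\frac n{4(\im t)^2}=n\,\kappa_B(\partial/\partial t)^2 .
\]
This completes the proof. \qed

\section{An example with degenerate fibers}\label{example}

We show that Theorem \ref{main} fails without a hypothesis on the weakly pseudoconvex points. Let $d\ge3$. For $z\in\C^d$ put
\[
q(z)=\sum z_i^2,\qquad N(z)^2=|z|^2+\sqrt{|z|^4-|q(z)|^2}.
\]
The function $N$ is the Lie norm. It is convex, and it is smooth where $N^2>|q|$. Let $\chi$ be a smooth convex function on $\mathbb R$ that vanishes on $(-\infty,2]$ and is positive elsewhere. Over the unit disc, with $E$ trivial, consider
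\[
X=\{(t,z,w):|w|^2+|t-q(z)|^2+\chi(N(z))<1\},\qquad n=d+1 .
\]

\begin{proposition}
This is a smooth family of pseudoconvex domains. It satisfies (a) of Theorem \ref{main} but not (c).
\end{proposition}

\begin{proof}
On $\ol X$ we have $|q|<2$, so the defining function is smooth and plurisubharmonic near $\ol X$. Let $Z_s=\{q=s\}$. For $|s|\le2$ the map
\begin{equation}\label{motion}
\xi\mapsto z=\xi+\frac{s\,\bar\xi}{2|\xi|^2}
\end{equation}
is a diffeomorphism from $Z_0\cap\{2|\xi|^2>2\}$ onto $Z_s\cap\{N^2>2\}$, and $N(z)^2=2|\xi|^2$. To check this, rotate so that $s\ge0$. The map then multiplies $\re\xi$ and $\im\xi$ by $1\pm s/(2|\xi|^2)$.

The fibers have smooth boundary. This is clear where $w\ne0$. Where $N>2$, scaling $\xi$ changes $\chi(N)$ to first order and leaves $q$ fixed. At the remaining boundary points $|t-q|=1$, so $z\ne0$ and $dq\ne0$.

At a boundary point with $z=0$ the Levi form is $|dw|^2+|dt|^2$. All null vectors there are vertical, so (c) fails.

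For (a) we verify \eqref{mean}. Let $f$ be the coefficient of $F$, and slice $X_t$ by the values of $w$ and of $c=t-q(z)$. Up to a constant factor,
\[
\norm{F_t}^2=\int_{|c|^2+|w|^2<1}I_{c,w}(t),\qquad I_{c,w}(t)=\int_{Z_{t-c}\cap\{N<R\}}|f(t,z,w)|^2\,\frac{d\mathrm{vol}}{|z|^2}.
\]
Here $R=R(c,w)>2$ is bounded and does not depend on $t$.

The part of $Z_s$ in $\{|z|<\delta\}$ has volume at most $C\delta^{2d-2}$. Since $d\ge3$, the measures $d\mathrm{vol}/|z|^2$ have uniformly bounded mass on $Z_s\cap\{N^2\le3\}$. On this set, the maximum principle and the mean value inequality on $Z_s$ bound $|f|^2$ by a constant times its integral over $Z_s\cap\{3<N^2<4\}$. So $I_{c,w}(t)$ is uniformly comparable to the integral over the collar $3<N^2<R^2$. By \eqref{motion}, it is uniformly comparable to
\[
\int_{Z_0\cap\{3<2|\xi|^2<R^2\}}\Big|f\Big(t,\ \xi+\frac{(t-c)\bar\xi}{2|\xi|^2},\ w\Big)\Big|^2\,d\mathrm{vol}(\xi).
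\]
The integrand is subharmonic in $t$, and \eqref{mean} follows. By Proposition \ref{criterion}, $\ch$ is a holomorphic Hilbert bundle.
\end{proof}

\end{document}
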